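\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{faketheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Arithmetically-free group-gradings of Lie algebras:\\ a short proof of nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moens proved that a group-graded Lie algebra with arithmetically-free support $X$ is
nilpotent of class at most $H(|X|)$, where $H$ is his generalised Higman map. We give
a short, self-contained proof, which consists of one lemma on commutators and one
induction. It applies directly to Lie rings and to non-abelian grading groups, and
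it lowers the bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L=\bigoplus_{g\in G}L_g$ be a Lie ring graded by a group $G$, so that
$[L_g,L_h]\subseteq L_{gh}$, and let $X:=\{g\in G \mid L_g\neq 0\}$ be its support.
This includes Lie algebras of any dimension over any field. The set $X$ is called
\emph{arithmetically-free} if it is finite and, whenever $x,y\in X$ commute, some
term of the progression $x,xy,xy^2,\ldots$ lies outside $X$.

Higman \cite{Higman} bounded the nilpotency class of $L$ when $G=\Z_p$, with $p$
prime, and $0\notin X$. Moens \cite{MoensII} extended this to all arithmetically-free
supports, with the bound $H(|X|)$ for a recursively defined map $H$. Our purpose is
to prove Moens's theorem more simply. For $b,c\in\N=\{1,2,\ldots\}$, define
\begin{equation}\label{EqF}
F(1,c):=1,\qquad
F(b+1,c):=1+c\cdot F(b,c)\cdot F\bigl(b,c^{F(b,c)}\bigr).
\end{equation}

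\begin{faketheorem}[\ref{TheoremMain}]
A Lie ring graded by an arbitrary group, with arithmetically-free support of size
$n\geq1$, is nilpotent of class at most $F(n,n)$. Moreover, $F(n,n)\leq H(n)$.
\end{faketheorem}

For example, $F(2,2)=3$ and $F(3,3)=985$, whereas $H(2)=128$ and $H(3)>2^{885735}$.

\paragraph{Earlier work.}
The proof in \cite{MoensII} generalises that of Higman, and it is valid for Lie rings
as well (see \cite[Theorem 2.0.10]{BurdeMoens}). It first reduces to abelian groups.
It then builds a hierarchy of alphabets whose letters are words, singles out regular
words of given types, and relates them to Lie identities by a lemma quoted from
\cite{Higman}. Finally, it constructs derivations and hyper-derivations of words,
in order to run a double induction on the number of partial sums and the number of
letters.

Two other approaches should be mentioned. If $X$ has a good-ordering, then the methods
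of Kreknin--Kostrikin \cite{KrekninKostrikin} and Shalev \cite{Shalev} give
solvability, and from there a doubly exponential bound on the class \cite{MoensI}.
That bound needs the extra hypothesis, and we do not improve it. Next, Khukhro and
Shumyatsky \cite[Proposition 2]{KhukhroShumyatsky} proved that a Lie algebra graded by
an abelian group, with at most $d$ non-zero components and with
$[L,L_g,\ldots,L_g]=0$ ($m$ copies of $L_g$) for every $g$, is nilpotent of
$(d,m)$-bounded class. We quote this from \cite[Theorem 2.4]{CaldeiraMelo}. Combined
with the reduction to abelian groups in \cite{MoensI}, it yields Moens's theorem with
an unspecified bound. None of these results is used below.

Three ideas in our proof come from Higman's method, as presented in \cite{MoensII}:
choosing a lexicographically maximal non-zero commutator, cutting it into blocks that
begin with the least letter, and counting the degrees of its initial segments.
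Replacing a block by a commutator with the same leading term is also familiar from
Lazard elimination and from Lyndon--Shirshov words \cite{Reutenauer}. The
simplification comes from two changes.
\begin{enumerate}
\item We replace the blocks by their commutators \emph{inside $L$}. The resulting
sequence is of the same kind as the original one (Lemma \ref{LemmaBlocks}). So
regular words, their types, and (hyper-)derivations are not needed.
\item These commutators are non-zero, and $L_1=0$. So a block never returns to the
degree at which it started, and the induction hypothesis bounds the \emph{length} of
the blocks as well as their \emph{number}. This removes the induction on the number
of letters.
\end{enumerate}
The argument also needs no reduction to abelian groups.

\paragraph{Structure of the text.}
Section \ref{SectionSets} records how the hypothesis on $X$ is used. Section
\ref{SectionGradings} defines irreducible sequences and deduces the main theorem from
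a bound on their length. Section \ref{SectionLength} proves that bound and ends with
the numerical comparison of $F$ and $H$.

\section{Arithmetically-free subsets of groups}\label{SectionSets}

Groups are written multiplicatively. In \cite{MoensII}, a finite set $X$ is
arithmetically-free if none of its subsets of pairwise commuting elements contains a
progression $x,xy,xy^2,\ldots$ together with its increment $y$. This agrees with the
definition above: if $x$ and $y$ commute, then so do all the elements of
$\{y,x,xy,xy^2,\ldots\}$.

From now on, $L$ is a $G$-graded Lie ring with arithmetically-free support $X$. A
non-zero element $u\in L_g$ has \emph{degree} $\deg u:=g\in X$.

\begin{lemma}\label{LemmaFree}
\begin{enumerate}
\item[(a)] The neutral element $1$ is not in $X$.
\item[(b)] If $u,a\in L$ are homogeneous and $[u,a]\neq0$, then $\deg u$ and $\deg a$
commute.
\item[(c)] If $\emptyset\neq S\subseteq X$ and $g\in X$ commutes with every element of
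$S$, then $Sg\not\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $x=y=1$ in the definition. For (b), the non-zero element $[u,a]=-[a,u]$
has both degree $\deg u\cdot\deg a$ and degree $\deg a\cdot\deg u$. For (c), if
$Sg\subseteq S$ and $s\in S$, then $s,sg,sg^2,\ldots$ all lie in $X$, which is
forbidden.
\end{proof}

\section{Group-gradings of Lie rings}\label{SectionGradings}

\subsection{Irreducible sequences}

Commutators are left-normed. For $v\in L$ and a sequence $A=(a_1,\ldots,a_N)$ in $L$,
we write $[v,A]:=[v,a_1,\ldots,a_N]$; this is $v$ if $A$ is empty. Juxtaposition of
sequences means concatenation. Words over a totally ordered set are ordered
lexicographically, a proper prefix of a word being smaller than the word.

\begin{definition}[Labels]
A \emph{labelled sequence} is a finite sequence $A$ of non-zero homogeneous elements
of $L$, each carrying a label from some totally ordered set, such that terms with
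equal labels have equal degrees. Reading the labels in order gives the \emph{word} of
$A$. A \emph{rearrangement} of $A$ is obtained by permuting the terms together with
their labels. It is \emph{higher} than $A$ if its word is strictly larger.
\end{definition}

\begin{definition}[Irreducibility, path]
Let $v\in L$ be homogeneous. A labelled sequence $A=(a_1,\ldots,a_N)$ is
\emph{irreducible at $v$} if $[v,A]$ is not in the additive group generated by the
elements $[v,A']$, where $A'$ runs over the higher rearrangements of $A$. In that case
$[v,A]\neq0$, and the \emph{path} of $A$ is the sequence $s_0,\ldots,s_N$ in $X$ given
by
\[
s_i:=\deg\,[v,a_1,\ldots,a_i]=\deg v\cdot\deg a_1\cdots\deg a_i .
\]
\end{definition}

Irreducibility passes to segments:
\begin{equation}\label{EqSegment}
\text{if $PQR$ is irreducible at $v$, then $Q$ is irreducible at $[v,P]$.}
\end{equation}
Indeed, if $Q'$ is higher than $Q$, then $PQ'R$ is higher than $PQR$. So an expression
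of $[v,PQ]$ in terms of such elements $[v,PQ']$, bracketed with the terms of $R$,
would contradict the irreducibility of $PQR$. The path of $Q$ is the corresponding
segment of the path of $PQR$.

\subsection{Lie rings with arithmetically-free support}

The next proof uses Theorem \ref{TheoremLength} and Proposition
\ref{PropositionCompare}, both of which are proved in Section \ref{SectionLength}.

\begin{theorem}\label{TheoremMain}
A Lie ring graded by an arbitrary group, with arithmetically-free support of size
$n\geq1$, is nilpotent of class at most $F(n,n)$. Moreover, $F(n,n)\leq H(n)$.
\end{theorem}

\begin{proof}
Suppose that $[v,a_1,\ldots,a_N]\neq0$, with $v,a_1,\ldots,a_N$ homogeneous. Order $X$
arbitrarily and label each $a_i$ by its degree. Among the rearrangements $A$ of
$(a_1,\ldots,a_N)$ with $[v,A]\neq0$, choose one with the largest word. Then $A$ is
irreducible at $v$. Its labels and its path lie in $X$, so Theorem \ref{TheoremLength}
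gives $N<F(n,n)$. Hence all left-normed commutators of $F(n,n)+1$ homogeneous elements
vanish, and the class is at most $F(n,n)$. The last assertion is Proposition
\ref{PropositionCompare}.
\end{proof}

\section{The length of irreducible sequences}\label{SectionLength}

\begin{theorem}\label{TheoremLength}
Let $A$ be a labelled sequence that is irreducible at $v$. If its path takes at most
$b$ values and it uses at most $c$ labels, then its length is less than $F(b,c)$.
\end{theorem}

\paragraph{Strategy of the proof.}
We induct on $b$ and cut $A$ at the occurrences of its least label. Inside each block
the path misses a value, by Lemma \ref{LemmaFree}(a), so the blocks are short. At the
cuts the path misses a value, by Lemma \ref{LemmaFree}(c), so the blocks are few.

\subsection{Blocks}

Suppose that a labelled sequence $A$ begins with its least label, $y$. Cutting before
every term labelled $y$, we write $A=B_1\cdots B_k$. Each \emph{block} $B_j$ consists
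of one term labelled $y$, followed by zero or more terms with larger labels. Let $u_j$
be the left-normed commutator of the terms of $B_j$, and label $u_j$ by the word of
$B_j$.

\begin{example}
If $(a_1,\ldots,a_6)$ has the word $132112$, then we obtain the sequence
$([a_1,a_2,a_3],\,a_4,\,[a_5,a_6])$, with labels $132$, $1$, $12$. These are ordered
as $1<12<132$.
\end{example}

\begin{lemma}\label{LemmaBlocks}
If $A$ is irreducible at $v$, then every $u_j$ is non-zero and $(u_1,\ldots,u_k)$ is a
labelled sequence that is irreducible at $v$.
\end{lemma}

\begin{proof}
The Jacobi identity reads $[w,[u,a]]=[w,u,a]-[w,a,u]$. Applied repeatedly, it shows
that, for every $w\in L$,
\[
[w,u_j]=[w,B_j]+\sum\pm[w,B_j'],
\]
where each $B_j'$ is a rearrangement of $B_j$ that does not begin with the first term
of $B_j$. So $B_j'$ begins with a label larger than $y$, and it is higher than $B_j$.
For a permutation $\pi$ of $\{1,\ldots,k\}$, put $A_\pi:=B_{\pi(1)}\cdots B_{\pi(k)}$.
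Expanding one block after another, we get
\begin{equation}\label{EqLeading}
[v,u_{\pi(1)},\ldots,u_{\pi(k)}]=[v,A_\pi]+\sum\pm[v,A'],
\qquad\text{each $A'$ higher than $A_\pi$.}
\end{equation}

We claim that if $(u_{\pi(1)},\ldots,u_{\pi(k)})$ is higher than $(u_1,\ldots,u_k)$,
then $A_\pi$ is higher than $A$. Let $j$ be the first index at which the word $\beta$
of $B_j$ differs from the word $\gamma$ of $B_{\pi(j)}$, so that $\beta<\gamma$. The
claim is clear unless $\beta$ is a proper prefix of $\gamma$. In that case $B_j$ is
not the last block of $A$, because $A$ and $A_\pi$ have the same length. So $\beta$ is
followed by $y$ in the word of $A$, while it is followed by a larger label in
$\gamma$. This proves the claim.

Let $W$ be the additive group generated by the $[v,A']$ with $A'$ higher than $A$. By
\eqref{EqLeading}, $[v,u_1,\ldots,u_k]\equiv[v,A]\not\equiv0\pmod W$. In particular,
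every $u_j$ is non-zero, and its degree is determined by its label. By
\eqref{EqLeading} and the claim, every higher rearrangement of $(u_1,\ldots,u_k)$
gives a commutator in $W$. So $(u_1,\ldots,u_k)$ is irreducible at $v$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{TheoremLength}]
We induct on $b$, for all $c$ at once. Consecutive terms of a path are distinct,
because $1\notin X$. So if $b=1$, then $A$ is empty, as required.

Let $b>1$ and put $m:=F(b-1,c)$. Cut $A$ before every term whose label is smaller than
all earlier labels. This gives at most $c$ pieces. Each piece begins with its own
least label, and it satisfies the hypotheses of the theorem by \eqref{EqSegment}. In
view of \eqref{EqF}, it is enough to show that each piece has length at most
$m\cdot F(b-1,c^m)$.

So assume that $A=(a_1,\ldots,a_N)$ begins with its least label $y$. Let
$B_1,\ldots,B_k$ and $u_1,\ldots,u_k$ be as above. Let $S$ be the set of values of the
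path $s_0,\ldots,s_N$, and put
\[
t_j:=\deg\,[v,B_1\cdots B_{j-1}]\in S\qquad(1\leq j\leq k).
\]

\emph{Each block has length at most $m$.} Write $B_j=(a_p,\ldots,a_q)$ and let
$p\leq i\leq q$. Since $u_j\neq0$ by Lemma \ref{LemmaBlocks}, also
$[a_p,\ldots,a_i]\neq0$, and its degree is not $1$. Therefore
\[
s_i=t_j\cdot\deg\,[a_p,\ldots,a_i]\neq t_j .
\]
So the irreducible segment $(a_{p+1},\ldots,a_q)$ has its path $s_p,\ldots,s_q$ in
$S\setminus\{t_j\}$. The induction hypothesis gives $q-p<m$.

\emph{There are at most $F(b-1,c^m)$ blocks.} Let $g$ be the common degree of the
terms labelled $y$. Every block begins with such a term. So every $t_j$ commutes with
$g$, by Lemma \ref{LemmaFree}(b), and $t_jg\in S$. By Lemma \ref{LemmaFree}(c), it
follows that $\{t_1,\ldots,t_k\}\neq S$. By Lemma \ref{LemmaBlocks} and
\eqref{EqSegment}, the sequence $(u_1,\ldots,u_{k-1})$ is irreducible at $v$. Its path
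is $t_1,\ldots,t_k$, which takes at most $b-1$ values. It uses at most $c^m$ labels,
because the word of a block can be recovered after padding it on the right with copies
of $y$ to length $m$. The induction hypothesis gives $k-1<F(b-1,c^m)$.

Hence $N\leq m\cdot F(b-1,c^m)$.
\end{proof}

\subsection{Comparison with the generalised Higman map}

The bound $F(n,n)$ is now proved, and only an inequality between two recursions
remains. We recall the definition of $H$ from \cite[Section 4.4]{MoensII}. Let
$f(\alpha,\lambda):=\lambda\alpha^\lambda$. The boundary values are $H_n(1,c):=1$ and
$H_n(b,1):=n$. For $b,c\geq2$, put
\begin{equation}\label{EqrM}
r:=n\cdot f\bigl(c-1,H_n(b,c-1)\bigr),\qquad M:=H_n(b-1,r),
\end{equation}
and
\[
H_n(b,c):=\max\{\,n\cdot f(c,n+M+1),\ H_n(b-1,c),\ H_n(b,c-1)\,\}.
\]
Then $H(n):=H_n(n,n)$. Note that $H_n(b,c)$ is non-decreasing in $c\geq2$.

\begin{proposition}\label{PropositionCompare}
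We have $F(n,n)\leq H(n)$ for all $n\in\N$.
\end{proposition}

\begin{proof}
We have $F(1,1)=1=H(1)$ and $F(2,2)=3<2f(2,4)\leq H(2)$. Now fix $n\geq3$. Let
$b,c\geq2$, and let $r$ and $M$ be as in \eqref{EqrM}. Then
\begin{equation}\label{EqLower}
H_n(b,c)\geq(M+1)\,c^{M+1}\geq1+cM^2 .
\end{equation}
Since $r\geq3(c-1)\geq c+1$, this implies $H_n(b,c)\geq2M\geq2H_n(b-1,c+1)$. If
$c\geq3$, we may use the last inequality with $c-1$ in place of $c$, and we obtain
\begin{equation}\label{Eqr}
r\geq(c-1)^{H_n(b,c-1)}\geq(c-1)^{2H_n(b-1,c)}\geq c^{H_n(b-1,c)} .
\end{equation}

We now show, by induction on $b$, that $F(b,c)\leq H_n(b,c)$ for all $c\geq3$. For
$b=1$, both sides are $1$. For $b\geq2$, we have $m:=F(b-1,c)\leq H_n(b-1,c)$, so that
$c\leq c^m\leq r$ by \eqref{Eqr}. By the induction hypothesis and monotonicity, both
$F(b-1,c)$ and $F(b-1,c^m)$ are at most $H_n(b-1,r)=M$. So
$F(b,c)\leq1+cM^2\leq H_n(b,c)$, by \eqref{EqLower}. Taking $b=c=n$ completes the
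proof.
\end{proof}

\end{document}
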